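\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ars}{\alpha_{\rm RS}}
\DeclareMathOperator{\artanh}{artanh}

\title{\bf Exact storage capacity of diluted neural networks\\
at finite temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
The optimal storage capacity $\alpha_c(m,T)$ of extremely-diluted networks,
calculated by Shim, Kim and Choi under the replica-symmetric ansatz, is
determined rigorously for every temperature $T>0$ and every tolerance
parameter $0<m<1$. Recall has a sharp threshold, given by a min-max formula
over a Parisi order parameter and a distribution of retrieval overlaps among
the patterns. The replica-symmetric value is shown to be an upper bound, and
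a necessary and sufficient condition for equality is obtained. That value is
strictly too large at every temperature when $m\ge3/4$, and for every $m$ at
low temperatures. At sufficiently high temperatures it is exact for
$m<m_*\approx0.64$ and too large for $m>m_*$. We also find
$\alpha_c=2-4\sqrt{2/\pi}\,T[\log(2/T)+\frac12+\frac14(\gamma_E-\log\pi)]+o(T)$,
and show that at this load the best overlap drops from at least $1-T^2/4$ to
zero.
\end{quotation}

\section{Introduction}

The statistical mechanics of the space of interactions, initiated by
Gardner~\cite{Gardner}, gives the number of random patterns that a neural
network can store with the best choice of couplings. For error-free storage
the answer is two patterns per connection, and her calculation has been made
rigorous~\cite{ST}. Noisy retrieval can be treated in extremely-diluted
networks, whose dynamics reduces to a one-dimensional map for the
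overlap~\cite{DGZ,KA}. Wong and Sherrington~\cite{WS} adapted the couplings
to the noise met during retrieval, and Shim, Kim and Choi~\cite{SKC} defined
and calculated the optimal capacity at temperature $T$ when every pattern has
to be recalled with overlap greater than $m$. Both calculations assume replica
symmetry, and Ref.~\cite{SKC} leaves the test of this assumption open. A gap
in the distribution of local fields is known to make the symmetric saddle
point unstable~\cite{Bouten}, and such instabilities have been examined by
the replica method for noise-adapted networks~\cite{WSW,ET}.

For a single neuron with a prescribed cost function, rigorous results are now
available. The Parisi formula predicted in Ref.~\cite{GR} has been proved at
positive learning temperature~\cite{OAI,FS}, and the replica-symmetric optimum
is known to be attained under the de Almeida--Thouless
condition~\cite{MZ,VDPGK}. These results do not yet give the storage capacity.
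The recall of a pattern is a condition on all the neurons together, and there
is one such condition for each pattern. It asks for a \emph{stable} fixed
point, whose position is free and may vary from pattern to pattern. The cost
function is therefore itself one of the unknowns.

In this paper we solve the problem of Ref.~\cite{SKC} at all $T>0$ and
$0<m<1$, without assuming replica symmetry, site symmetry, or a common overlap
for the patterns. The single-neuron formula of Refs.~\cite{OAI,FS} is the only
spin-glass theorem used. We then decide when the replica-symmetric capacity is
correct, and prove that it fails whenever high-quality recall is demanded.
Finally we obtain the leading thermal corrections to Gardner's value. They
confirm the limit $\alpha_c=2$ for every tolerance, and the abrupt loss of
performance at low temperatures, both found numerically in Ref.~\cite{SKC}.

The paper is arranged as follows. Section~2 defines the capacity, and Sec.~3
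gives its exact value. The validity of replica symmetry is analyzed in Sec.~4
and the low-temperature behavior in Sec.~5. Section~6 contains a short
discussion.

\section{Optimal storage capacity at finite temperatures}

We consider $N$ neurons $s_i=\pm1$. Neuron $i$ receives input from a set
$\partial i$ of $C$ other neurons, and is updated according to
\[
 \P[s_i(t+1)=\pm1]=\tfrac12\Big\{1\pm\tanh\Big[\beta\sum_{j\in\partial i}
 w_{ij}s_j(t)\Big]\Big\},\qquad \sum_{j\in\partial i}w_{ij}^2=1,
\]
where $\beta=1/T$ and $w_{ij}=J_{ij}/\sqrt C$. The limit is always
$N,C\to\infty$ with $C^3/N\to0$. The graph is fixed, and its out-degrees $d_j$
satisfy $\sum_j(1+d_j)^2=O(NC^2)$. This includes typical random graphs with
$C\lesssim\log N$. There are $p=\lfloor\alpha C\rfloor$ patterns, whose
components $\xi_i^\mu=\pm1$ are independent and unbiased. We write
$x_i^\mu=(\xi_i^\mu\xi_j^\mu)_{j\in\partial i}$ and $h_i^\mu=w_i\cdot x_i^\mu$.
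For each $i$, the vectors $x_i^\mu$ are independent and uniform on
$\{\pm1\}^C$.

Throughout, $Z$ is a standard Gaussian variable and $\varphi$ is its density.
The overlap map of pattern $\mu$ is~\cite{KA,SKC}
\begin{equation}\label{map}
 F_\mu(M)=\frac1N\sum_{i=1}^N f_M(h_i^\mu),\qquad
 f_M(h)=\E\tanh\big[\beta(Mh+\sqrt{1-M^2}\,Z)\big].
\end{equation}
The Gaussian form of this map presupposes that no single coupling dominates.
We make this explicit by requiring $w_i$ to lie in
\[
 \Sigma=\{w\in\mathbb R^C:\ |w|=1,\ \max_j|w_j|\le\eta_C\},
\]
where $\eta_C\ge C^{-1/4}$ is any sequence tending to zero. The set $\Sigma$
contains all but a vanishing fraction of the sphere.

As in Ref.~\cite{SKC}, pattern $\mu$ is \emph{recalled} if there is an $M>m$
with
\begin{equation}\label{recall}
 F_\mu(M)=M,\qquad |F_\mu'(M)|<1 .
\end{equation}
We call $\alpha_c(m,T)$ the optimal storage capacity if the probability that
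some $w_1,\dots,w_N\in\Sigma$ recall all the patterns tends to one for
$\alpha<\alpha_c$ and to zero for $\alpha>\alpha_c$.

A few properties of $f_M$ will be used repeatedly. It is odd and increasing,
$|f_M|<1$, and $f_M'$ is positive and decreasing in $|h|$. (Primes on $f_M$
refer to $h$.) Gaussian convolution gives
\begin{equation}\label{semi}
 \E f_M(\rho h+\sqrt{1-\rho^2}\,Z)=f_{\rho M}(h),\qquad 0\le\rho\le1,
\end{equation}
and hence $M\partial_Mf_M=hf_M'-f_M''$. The derivatives of $f_M$ decay
exponentially in $M|h|$. At fixed $T>0$, every derivative in $h$ and $M$ is
therefore bounded, uniformly in $h$ and in $M$ bounded away from zero.

\section{Extremely-diluted neural network}

We begin with a single neuron. Let $B_q$, $0\le q\le1$, be a Brownian motion.
For a bounded nondecreasing $\zeta:[0,1]\to[0,\infty)$ and a bounded Lipschitz
function $g$, put
\[
 V_\zeta[g]=\sup_a\E\Big[g\Big(B_1+\int_0^1\zeta a\,dq\Big)
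 -\frac12\int_0^1\zeta a^2dq\Big],
\]
where the supremum is over progressively measurable controls $a_q$ of finite
cost. This is the value at the origin of the solution of Parisi's equation
$\partial_qu+\frac12[\partial_h^2u+\zeta(\partial_hu)^2]=0$ with terminal
condition $g$.

Divide the patterns into finitely many classes, class $k$ having
$\alpha_kC+o(C)$ members and a bounded Lipschitz function $g_k$. Let
$\mathcal H(w)=\sum_\mu g_{k(\mu)}(w\cdot x^\mu)$. We quote the following
result. If the $x^\mu$ are independent standard Gaussian vectors and $dw$ is
the uniform probability on the unit sphere, then for every $b>0$
\begin{equation}\label{parisi}
 \lim_{C\to\infty}\frac1{bC}\E\log\int e^{b\mathcal H}dw
 =\inf_{\zeta\le b}\Big\{\sum_k\alpha_kV_\zeta[g_k]
 +\frac12\int_0^1\Big(\frac1{\int_q^1\zeta}-\frac1{b(1-q)}\Big)dq\Big\}.
\end{equation}
For one class this is the main theorem of Ref.~\cite{OAI}, whose order
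parameter is $\zeta/b$. For several classes it is the spherical formula of Fu
and Sohn~\cite{FS} for i.i.d.\ random activation functions, here taking
finitely many values; see also the account in Ref.~\cite{CM}. Random and
prescribed class labels are equivalent because the $g_k$ are bounded.

Our order parameter is a pair $\gamma=(c,\zeta)$ with $c>0$, for which we
define
\begin{gather*}
 D(q)=c+\int_q^1\zeta,\qquad S(\gamma)=\frac12\int_0^1\frac{dq}{D(q)},\\
 \Phi_\gamma[g]=V_\zeta[g^c],\qquad
 g^c(t)=\sup_h\Big\{g(h)-\frac{(h-t)^2}{2c}\Big\}.
\end{gather*}
The functional $\Phi_\gamma$ is monotone and commutes with the addition of
constants, and $\Phi_\gamma[0]=0$. The following limit of Eq.~(\ref{parisi})
has the form conjectured for Gaussian patterns by Montanari and
Zhou~\cite{MZ}. The passage to it is analogous to that of Ref.~\cite{AC}.

\begin{lemma}\label{ground}
If the $x^\mu$ are uniform on $\{\pm1\}^C$ and the $g_k$ are bounded with
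bounded derivatives of all orders, then
\[
 \lim_{C\to\infty}\frac1C\E\max_{w\in\Sigma}\mathcal H(w)
 =\inf_\gamma\Big\{\sum_k\alpha_k\Phi_\gamma[g_k]+S(\gamma)\Big\}.
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $\mathcal E$, and that of Eq.~(\ref{parisi}) by
$\mathcal E_b$. Given $\zeta\le b$, take $c=1/b$. Then $g_k^c\le g_k+O(1/b)$.
Since $\int_q^1\zeta\le b(1-q)$, we also have
\[
 \frac1{D(q)}-\frac1{c+b(1-q)}\le\frac1{\int_q^1\zeta}-\frac1{b(1-q)} .
\]
Integration gives $\mathcal E\le\mathcal E_b+O(b^{-1}\log b)$. Conversely,
given $\gamma$, replace $\zeta$ by $b$ on $[1-c/b,1]$. A displacement $u$
produced on this interval costs at least $u^2/2c$, so the first term in
Eq.~(\ref{parisi}) is at most $\sum_k\alpha_k\Phi_\gamma[g_k]$. The second
term tends to $S(\gamma)$. Hence $\mathcal E_b\to\mathcal E$ as $b\to\infty$.

For Gaussian and binary patterns alike, the pattern matrix has mean squared
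operator norm $O(C)$, so the Lipschitz constant of $\mathcal H$ has mean
$O(C)$. A cap of radius $\epsilon$ has measure at least $(\epsilon/3)^C$. Thus
the Gaussian maximum of $\mathcal H/C$ over the sphere has mean
$\mathcal E+o(1)$. By rotational invariance a maximizer can be chosen
uniformly distributed, so the same is true of the maximum over $\Sigma$.

To pass to binary patterns, take an $\epsilon$-net of $\Sigma$ with at most
$(3/\epsilon)^C$ points. Replace the maximum by
$b^{-1}\log\sum e^{b\mathcal H}$, summed over the net, at a cost
$O(\epsilon+b^{-1}\log(3/\epsilon))\,C$. Now exchange the patterns one at a
time. Each exchange compares $\E\log\langle e^{bg(w\cdot x)}\rangle$ for the
two laws of $x$, where $\langle\cdot\rangle$ is a probability on $\Sigma$
independent of $x$. Approximating the logarithm uniformly by a polynomial
reduces this to the moments $\E\prod_{l\le n}e^{bg(w^l\cdot x)}$. By
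Lindeberg's argument these differ by $O(\sum_{l,j}|w_j^l|^3)=O(\eta_C)$. Each
exchange therefore costs $o(1)$, uniformly. We finish by letting $b\to\infty$
and then $\epsilon\to0$.
\end{proof}

The cost of giving a pattern the output overlap $v$ at input overlap $M$ is
measured by
\begin{equation}\label{K}
 K_\gamma(M,v)=\sup_{\lambda\ge0}\{\lambda v-\Phi_\gamma[\lambda f_M]\},
 \qquad K_\gamma(M)\equiv K_\gamma(M,M).
\end{equation}
It is nonnegative, lower semicontinuous, and convex in $v$. We bound it by a
martingale control, of the kind used in Ref.~\cite{MZ}.

\begin{lemma}\label{trial}
Let $U=U(Z)$ be an absolutely continuous function with $U,U'$ square
integrable, and suppose $\E f_M(Z+U)\ge v$. Then
\[
 K_\gamma(M,v)\le S(\gamma)\big[r\,\E U^2+(1-r)\,\E U'^2\big],
 \qquad r=\frac1{2S(\gamma)D(0)}\in(0,1].
\]
\end{lemma}

\begin{proof}
Write $U(B_1)=\E U+\int_0^1G\,dB$ with $G_q=\E[U'(B_1)|B_q]$, so that
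$\E G_q^2\le\E U'^2$. Choose $a_q=\E U/D(0)+\int_0^q(G/D)\,dB$. By Fubini's
theorem, $\int\zeta a\,dq+ca_1=U(B_1)$. Using
$g^c(t)\ge g(t+ca_1)-ca_1^2/2$, we obtain
\begin{align*}
 \lambda v-\Phi_\gamma[\lambda f_M]
 &\le\frac12\E\Big[\int_0^1\zeta a^2dq+ca_1^2\Big]
 =\frac{(\E U)^2}{2D(0)}+\int_0^1\frac{\E G_q^2}{2D(q)}\,dq\\
 &\le\frac{\E U^2}{2D(0)}
 +\E U'^2\int_0^1\Big(\frac1{2D(q)}-\frac1{2D(0)}\Big)dq .\qedhere
\end{align*}
\end{proof}

A large constant $U$ shows that, for each $v<1$, the ratio
$K_\gamma(M,v)/S(\gamma)$ is bounded uniformly in $\gamma$ and $M\ge m$.
Convexity in $v$ then gives, for $m\le M\le\bar M<1$ and small $\epsilon>0$,
\begin{equation}\label{slack}
 K_\gamma(M,M+\epsilon)\le K_\gamma(M)+A\,\epsilon\,S(\gamma),
\end{equation}
where $A$ depends only on $m$, $\bar M$ and $T$.

We now return to the network.

\begin{theorem}\label{main}
For every $T>0$ and $0<m<1$ the optimal storage capacity exists, and
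\begin{equation}\label{cap}
 \frac1{\alpha_c(m,T)}=\min_\nu\ \sup_\gamma\
 \frac1{S(\gamma)}\int K_\gamma(M)\,\nu(dM),
\end{equation}
where $\nu$ runs over the probability measures on $[m,1]$.
\end{theorem}

\begin{proof}
Let $\alpha_c$ be defined by Eq.~(\ref{cap}). The minimum exists by lower
semicontinuity and compactness. We shall use the following concentration
bound. Suppose that $Y_i$ is bounded and depends only on independent variables
attached to the sites of $\{i\}\cup\partial i$. The variable at site $j$ then
affects $1+d_j$ of the $Y_i$, and the bounded-difference inequality gives
\begin{equation}\label{conc}
 \P\Big[\Big|\frac1N\sum_i(Y_i-\E Y_i)\Big|>\delta\Big]
 \le2e^{-{\rm const}\,\delta^2N/C^2}.
\end{equation}

\emph{Above capacity.} Let $\alpha>\alpha_c$. For every $\nu$ there is a
$\gamma$ with $\alpha\int K_\gamma\,d\nu>S(\gamma)$. By monotone convergence,
this remains true when $\lambda$ in Eq.~(\ref{K}) is restricted to a suitable
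finite set $\Lambda\ni0$. The restricted function $K_\gamma^\Lambda$ is
continuous in $M$. By weak compactness, there are $\delta>0$ and finitely many
pairs $(\gamma,\Lambda)$ such that every $\nu$ satisfies
\begin{equation}\label{viol}
 \alpha\int K_\gamma^\Lambda\,d\nu>S(\gamma)+3\delta
\end{equation}
for one of the pairs. Let $\bar\lambda$ be the largest multiplier that occurs.
Since $\partial_Mf_M$ is bounded, we can fix a finite grid in $[m,1]$ such
that rounding a fixed point of $F_\mu$ to the nearest grid point $M_\mu$ gives
$F_\mu(M_\mu)\ge M_\mu-\delta/(\alpha\bar\lambda)$.

Fix an assignment $(M_\mu)$ of grid points to the patterns. Choose
$(\gamma,\Lambda)$ satisfying Eq.~(\ref{viol}) for its empirical distribution,
and let $\lambda_\mu\in\Lambda$ attain $K^\Lambda_\gamma(M_\mu)$. Put
\[
 Y_i=\max_{w\in\Sigma}\frac1C\sum_\mu\lambda_\mu
 [f_{M_\mu}(w\cdot x_i^\mu)-M_\mu].
\]
Lemma~\ref{ground} gives $\E Y_i\le-3\delta+o(1)$. The error is uniform in the
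assignment, because only finitely many functions occur and $\E Y_i$ is
Lipschitz in the class fractions. On the other hand, a network whose fixed
points round to $(M_\mu)$ makes $N^{-1}\sum_iY_i\ge-\delta$. By
Eq.~(\ref{conc}) this has probability at most $2e^{-{\rm const}\,N/C^2}$.
There are $e^{O(C)}$ assignments and $N/C^2\gg C$, so the probability of
recall tends to zero.

\emph{Below capacity.} Let $\alpha<\alpha_c$, and let $\nu$ attain the
minimum. It has no atom at $1$: for $\gamma=(1,0)$,
\[
 K_\gamma(1)=\sup_\lambda\E\min_h
 \{\lambda[1-f_1(h)]+\tfrac12(h-Z)^2\}=\infty .
\]
Move the mass of a small interval $(\bar M,1)$ to $m$. By Lemma~\ref{trial}
this raises $\int K_\gamma d\nu/S(\gamma)$ by an arbitrarily small amount,
uniformly in $\gamma$. Then round upward to a fine grid in $(m,1)$. The bound
on $\partial_Mf_M$ gives $K_\gamma(M',v)\le K_\gamma(M,v+O(|M'-M|))$, so
Eq.~(\ref{slack}) controls the rounding. We obtain finitely many
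$M_k\in(m,1)$, weights $\nu_k>0$, and $\epsilon>0$ such that
\[
 \alpha\sum_k\nu_kK_\gamma(M_k,M_k+2\epsilon)\le S(\gamma)
 \qquad\mbox{for all }\gamma .
\]
Divide the patterns into classes in the proportions $\nu_k$. By
Lemma~\ref{ground}, for all $\lambda_k\ge0$,
\begin{equation}\label{support}
 \lim_{C\to\infty}\frac1C\E\max_{w\in\Sigma}\sum_\mu\lambda_{k(\mu)}
 [f_{M_{k(\mu)}}(w\cdot x^\mu)-M_{k(\mu)}-2\epsilon]\ge0 .
\end{equation}
The convergence is uniform for bounded $\lambda_k$.

Call a randomized map from $(x^\mu)$ to $\Sigma$ a learning rule. The vectors
of expected class averages of $f_{M_k}(h^\mu)$ produced by learning rules form
a compact convex set. By Eq.~(\ref{support}) and the minimax theorem, for
large $C$ there is one rule for which every class average is at least
$M_k+\epsilon$. After a random permutation of the patterns within each class,
all the fields $h^\mu$ of class $k$ have the same law. Its second moment is
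bounded, by the operator-norm estimate. Any subsequence thus has a further
subsequence along which these laws converge, to those of variables $H_k$, and
it suffices to prove recall along the latter. The mean map
$R(y)=\E f_y(H_k)$ of class $k$ is continuous on $[0,1]$ and smooth on
$(0,1]$. It satisfies $R(0)=0$, $R<1$ and $R(M_k)>M_k$.

We still need a \emph{stable} fixed point, and $R$ need not be monotone. We
claim that, for some $\theta,\rho\in(0,1]$, the map
$M\mapsto\theta R(\rho M)$ has a fixed point $M^*\in(m,1)$ with slope in
$[0,1)$. By Sard's theorem, choose $\theta<1$ such that $\theta R(M_k)>M_k$
and $1/\theta$ is a regular value of $R(y)/y$. Let $y$ maximize $R$ on the
compact set $\{y:\theta R(y)\ge y\}$, and put
\[
 M^*=\theta R(y)\in(M_k,1),\qquad \rho=y/M^* .
\]
Then $M^*$ is a fixed point, with slope $\theta\rho R'(y)$. If $M^*>y$, the
point $y$ is interior to the set and the slope is zero. If $M^*=y$, maximality
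implies $R(y')\le R(y)$ for $y'<y$ and $\theta R(y')<y'$ for $y'>y$. The slope
then lies in $[0,1]$, and the choice of $\theta$ excludes the value $1$. This
proves the claim.

The modified map is realized by training with noise~\cite{WS}, using the
values of $\theta,\rho$ belonging to each class. Every neuron applies the rule,
with independent randomness, to corrupted vectors $\tilde x^\mu$. With
probability $1-\theta$, $\tilde x^\mu$ is a fresh random vector. Otherwise it
is $x^\mu$ with each component flipped with probability $(1-\rho)/2$. The
$\tilde x^\mu$ are again independent and uniform. In the second case, given
these vectors and $w$, the true field $w\cdot x^\mu$ has mean
$\rho\,w\cdot\tilde x^\mu$ and variance $1-\rho^2$. It is Gaussian up to
$O(\eta_C)$ on smooth test functions, since $w\in\Sigma$. The first case is
the same with $\rho=0$, and contributes $f_0=0$. By Eq.~(\ref{semi}),
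$\E F_\mu(M)\to\theta R(\rho M)$, and likewise for the derivative.
Equation~(\ref{conc}) shows that $F_\mu(M^*)$ and $F_\mu'(M^*)$ converge to
these limits for all $\mu$ simultaneously. As $F_\mu''$ is bounded, each
$F_\mu$ has a fixed point near $M^*$ satisfying Eq.~(\ref{recall}).
\end{proof}

The measure $\nu$ is the distribution of the overlaps for which the patterns
are trained. The proof also shows that the stability condition in
Eq.~(\ref{recall}) costs no capacity.

\section{Analysis of replica symmetry}

The replica-symmetric ansatz corresponds to $\zeta=0$, and by rescaling
$\lambda$ we may take $c=1$. Then $S=1/2$ and
\[
 \Phi_\gamma[\lambda f_M]=\Omega(\lambda)\equiv
 \E\max_h\{\lambda f_M(h)-\tfrac12(h-Z)^2\}.
\]
The maximizer $H(t)$ at $Z=t$ is nondecreasing in $t$, and so is unique except
at countably many $t$. Thus $\Omega$ is convex and continuously
differentiable, and $\Omega'=\E f_M(H)$ increases from $0$ to $1$. Let
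$\lambda_M$ solve $\Omega'=M$, and put
\[
 U_M(t)=H(t)-t=\lambda_Mf_M'(H(t))>0 .
\]
This relation shows that $\lambda_M$ is unique, and hence continuous in $M$.
Any random variable $U$ with $\E f_M(Z+U)\ge M$ satisfies
$\Omega(\lambda)\ge\lambda M-\frac12\E U^2$, with equality for $U_M$ and
$\lambda_M$. Consequently, for $\zeta=0$,
\begin{equation}\label{W}
 \frac{K_\gamma(M)}{S(\gamma)}=W(M)\equiv
 \min\{\E U^2:\ \E f_M(Z+U)\ge M\}=\E U_M^2 ,
\end{equation}
and the replica-symmetric capacity is
\[
 \ars(m,T)=\max_{m\le M<1}\frac1{W(M)} .
\]
We call the maximizing values of $M$ \emph{optimal}. They form a compact
subset of $[m,1)$.

This is the capacity calculated in Ref.~\cite{SKC}. There the further
constraint $|F'(M)|\le1$ is imposed on $F(y)=\E f_y(Z+U_M)$, but it holds
automatically at an optimal $M$. Indeed, $F(y)>y$ for some $y>M$ would give
$W(y)<W(M)$, so $F'(M)\le1$. If $F(\rho M)>M$ for some $\rho<1$, then by
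Eq.~(\ref{semi}) the field $\rho H+\sqrt{1-\rho^2}Z'$, with $Z'$ an
independent Gaussian, would be feasible in Eq.~(\ref{W}) at cost
$\rho^2W(M)$. Hence $F'(M)\ge0$.

The de Almeida--Thouless condition~\cite{AT} takes the form
\begin{equation}\label{at}
 \E\,U_M'(Z)^2\le\E\,U_M(Z)^2,
\end{equation}
where the left-hand side is infinite if $U_M$ is not absolutely continuous.

\begin{theorem}\label{rs}
{\rm(a)} We have $\alpha_c\le\ars$, with equality if and only if
Eq.~{\rm(\ref{at})} holds at some optimal $M$.

{\rm(b)} At every $T>0$, $U_M$ has a jump for all $M\ge3/4$. In particular,
$\alpha_c(m,T)<\ars(m,T)$ whenever $m\ge3/4$.

{\rm(c)} Let $m_*\approx0.64$ solve $4\artanh m=3\sqrt3\,(1-m^2)$. For fixed
$m$ and all sufficiently large $T$, $\alpha_c=\ars$ if $m<m_*$, and
$\alpha_c<\ars$ if $m>m_*$.
\end{theorem}

\begin{proof}
(a) The inequality follows from Eqs.~(\ref{cap}) and (\ref{W}). If
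Eq.~(\ref{at}) holds at an optimal $M$, then Lemma~\ref{trial} and
$\nu=\delta_M$ give equality.

For the converse we perturb by one step of symmetry breaking, as Toninelli did
for the Sherrington--Kirkpatrick model~\cite{Ton}. Suppose that
$\alpha_c=\ars\equiv\alpha$ and that Eq.~(\ref{at}) fails at every optimal
$M$. A minimizing $\nu$ has $\int W\,d\nu\le1/\alpha$, so it is supported on
optimal values. Let $u_n(M)$ be the coefficients of $U_M$ in the orthonormal
Hermite basis, and define
\[
 \Gamma(s)=\int\sum_{n\ge0}u_n(M)^2s^n\,\nu(dM).
\]
Then $\alpha\Gamma(1)=1$, while
$\alpha\Gamma'(1^-)=\alpha\int\E U_M'^2\,d\nu>1$. Hence $\alpha\Gamma(s)<s$ on
some interval $[q,1)$.

Take $c=1$ and $\zeta=\epsilon\mathbf 1_{[q,1]}$. Let $\Psi=g^c$ for
$g=\lambda_Mf_M$. It is bounded, uniformly over optimal $M$, and $\Psi'=U_M$
almost everywhere. The Cole--Hopf solution of Parisi's equation gives
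\begin{align*}
 \Phi_\gamma[\lambda_Mf_M]
 &=\frac1\epsilon\E\log\E[e^{\epsilon\Psi(B_1)}|B_q]
 =\E\Psi+\frac\epsilon2\E\,{\rm Var}[\Psi(B_1)|B_q]+O(\epsilon^2)\\
 &=\Omega(\lambda_M)+\frac\epsilon2\int_q^1\sum_nu_n(M)^2s^n\,ds
 +O(\epsilon^2).
\end{align*}
Also $S(\gamma)=\frac12-\frac\epsilon2\int_q^1s\,ds+O(\epsilon^2)$. Choosing
$\lambda=\lambda_M$ in Eq.~(\ref{K}), we find
\[
 \alpha\int K_\gamma\,d\nu-S(\gamma)\ge
 \frac\epsilon2\int_q^1[s-\alpha\Gamma(s)]\,ds+O(\epsilon^2)>0
\]
for small $\epsilon$. This contradicts $\alpha=\alpha_c$.

(b) Suppose that $U_M$ has no jump, and write $\lambda=\lambda_M$ and
$g=\lambda f_M$. Then $H(t)$ takes every real value, so the second-order
condition for a maximum gives $g''\le1$ everywhere. As $g''$ is odd,
$|g''|\le1$. Therefore
\begin{equation}\label{tail}
 \lambda-g(h)=\int_h^\infty g'\ge\tfrac12g'(h)^2 .
\end{equation}
For $t>0$ let $h_\pm=H(\pm t)$, so that $g'(h_\pm)=h_\pm\mp t$. We claim that
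\begin{equation}\label{pair}
 f_M(h_+)+f_M(h_-)<3/2 .
\end{equation}
This is clear if $h_-<0$. Let $h_-\ge0$. The inequality
$g'(h_-)-g'(h_+)\le h_+-h_-$ gives $h_+-h_-\ge t$, that is,
$g'(h_+)\ge h_-$. Using $|g''|\le1$, then $g'(h_-)\ne h_-$, and then
Eq.~(\ref{tail}), we obtain
\[
 g(h_-)\le h_-g'(h_-)+\tfrac12h_-^2<\tfrac12g'(h_-)^2+h_-^2
 \le[\lambda-g(h_-)]+2[\lambda-g(h_+)] ,
\]
which is Eq.~(\ref{pair}). Averaging over $t=|Z|$ gives
$M=\E f_M(H)<3/4$.

(c) Put $Y=\beta U_M>0$. For any $U$ we have
$|f_M(Z+U)-\tanh(M\beta U)|\le\beta(|Z|+1)$. Jensen's inequality for the lower
bound, and a constant $U$ for the upper bound, give
\[
 \frac{\artanh(M-2\beta)}M\le\E Y\le(\E Y^2)^{1/2}
 \le\frac{\artanh(M+2\beta)}M ,
\]
where the last bound requires $M+2\beta<1$. The function
$y(M)=M^{-1}\artanh M$ is strictly increasing. Thus, as $T\to\infty$, every
optimal $M$ tends to $m$, and $Y\to y(m)$ in mean square. The relation
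$U_M=\lambda_Mf_M'(H)$ now gives $\lambda_M\beta^2\to y(m)/[m(1-m^2)]$. Since
$\max\tanh''=4/(3\sqrt3)$, the function $g=\lambda_Mf_M$ satisfies
\[
 \max_hg''(h)\longrightarrow\frac4{3\sqrt3}\,\frac{\artanh m}{1-m^2}.
\]
If the limit exceeds one, $U_M$ has a jump, as seen in (b). If it is less than
one, $U_M'=g''(H)/[1-g''(H)]$ stays bounded while $\E U_M^2\to\infty$, so
Eq.~(\ref{at}) holds. Part (a) completes the proof.
\end{proof}

\section{Behavior at low temperatures}

We first show that every overlap short of unity costs more than Gardner's
value $W=1/2$. In this section $\sigma=\sqrt{1-M^2}$, and $H=Z+U_M\ge Z$.

\begin{lemma}\label{half}
For all $T>0$ and $0<M<1$, \ $W(M)\ge\frac12+0.02\sqrt{1-M}$.
\end{lemma}

\begin{proof}
Let $\kappa=\sqrt{\pi/2}\,\sigma/M$. The function $f_M'$ is the convolution of
$\kappa^{-1}e^{-M^2h^2/2\sigma^2}$ with a probability density. Hence
$f_M'\le1/\kappa$ and
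$\E f_M'(Z)^2\le\kappa^{-2}(1+2M^2/\sigma^2)^{-1/2}$. Since $\E f_M(Z)=0$ and
$f_M'$ decreases in $|h|$, we have $M\le\E[U_Mf_M'(\max\{Z,0\})]$. The
Cauchy--Schwarz inequality gives
\[
 \frac1{W(M)}\le\frac1\pi\Big[\frac1{1-M^2}+\frac1{\sqrt{1-M^4}}\Big].
\]
The right-hand side increases with $M$ and is below $1.92$ at $M=0.88$. This
settles $M\le0.88$.

Now let $\epsilon=1-M\le0.12$, and define $x$ by $\P[Z>x]=\epsilon$. Then
$x>1.17$ and $\kappa<0.68$, so $L\equiv x+\kappa\ge2\kappa$. Let $\chi(h)$ be
$1-h/\kappa$ clipped to $[0,1]$. Then $\chi\le1-f_M$, and so
$\E\chi(H)\le\epsilon$. For all $h$ and $t$,
\[
 (h-t)^2+L^2\chi(h)\ge d^2,\qquad d=\min\{(\kappa-t)_+,L\}.
\]
This is clear unless $h=\kappa-s$ with $0<s<\kappa$. In that case
$(h-t)^2\ge d^2-2Ls$ and $L^2\chi(h)\ge2Ls$. Averaging, we obtain
\[
 W\ge\int_{-x}^\kappa(\kappa-t)^2\varphi(t)\,dt
 \ge\frac12-x\varphi(x)+2\kappa[\varphi(0)-\varphi(x)]
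 +\Big[\kappa^2\Big(\frac12-\epsilon\Big)-\epsilon\Big],
\]
where the second step keeps only $t<0$. Mills' inequality
$\epsilon\ge x\varphi(x)/(1+x^2)$ gives
$x^2\varphi(x)^2/\epsilon\le(x^3+x)\varphi(x)$. The latter is largest at
$x^2=1+\sqrt2$, where it is below $0.64$. Thus
$x\varphi(x)\le0.8\sqrt\epsilon$. We also have
$\kappa^2\ge\pi\epsilon(1+\frac32\epsilon)$. For $\epsilon\le0.09$ we have
$x\ge1.34$, and the last two terms of the bound are at least
$0.83\sqrt\epsilon$ and $0$. For $0.09\le\epsilon\le0.12$ they are at least
$0.74\sqrt\epsilon$ and $0.10\sqrt\epsilon$. In both cases
$W\ge\frac12+0.03\sqrt\epsilon$.
\end{proof}

\begin{theorem}\label{low}
As $T\to0$, uniformly in $0<m\le1-T^2/4$,
\begin{equation}\label{exp}
 \alpha_c(m,T)=2-4\sqrt{\frac2\pi}\;T\Big[\log\frac2T+\frac12
 +\frac{\gamma_E-\log\pi}4\Big]+o(T),
\end{equation}
where $\gamma_E$ is Euler's constant. The same expansion holds for $\ars$, and
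every optimal $M$ satisfies $1-M\sim T^2/4$. There is a $T_0>0$ such that
$\alpha_c(m,T)<\ars(m,T)$ for all $T<T_0$ and all $0<m<1$.
\end{theorem}

\begin{proof}
Write $\ell=\log(1/T)$, $Z_-=\max\{-Z,0\}$ and $\delta=(1-M)/2=yT^2$, so that
$\sigma^2=4\delta(1-\delta)$. Define
\[
 \psi(y)=8y-\log y+\tfrac12(\gamma_E-\log4\pi).
\]
Its unique minimum is at $y=1/8$, and Eq.~(\ref{exp}) is equivalent to
\begin{equation}\label{target}
 1/\alpha_c=\tfrac12+\varphi(0)\,T\,[2\ell+\psi(1/8)+o(1)] .
\end{equation}
The error probability
\[
 \mathsf e(h)=\tfrac12[1-f_M(h)]=\E\big[1+e^{2\beta(Mh+\sigma Z)}\big]^{-1}
\]
is decreasing, and the constraint in Eq.~(\ref{W}) reads
$\E\,\mathsf e(H)\le\delta$. A shift of $Z$ gives
\begin{equation}\label{tilt}
 \mathsf e(h)=e^{-2\beta Mh+2\beta^2\sigma^2}
 \big[1-\mathsf e(h-2\beta\sigma^2/M)\big].
\end{equation}
We shall use $\E Z_-=\varphi(0)$ and
$\E[Z_-\log Z_-]=\frac12\varphi(0)(\log2-\gamma_E)$.

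\emph{Lower bound on $W$.} From $\E(U_M-Z_-)^2\ge0$ we get
\begin{equation}\label{lin}
 W\ge\tfrac12+2\,\E[Z_-H].
\end{equation}
Since $\P[H<0]\le2\delta$ and $H\ge Z$, H\"older's inequality shows that the
event $H<0$ contributes at least $-O(\delta^{3/4})$ to the expectation. We
distinguish three ranges of $\delta$.

If $\delta>T$, Lemma~\ref{half} gives $W-\frac12\gg T\ell$.

If $T^2\ell/10\le\delta\le T$, take $h_1=\sigma\sqrt{1.8\log(1/\delta)}$. For
small $T$ we have
$\mathsf e(h_1)\ge\frac12\P[\sigma Z>h_1]\ge\delta^{0.95}$, and so
$\P[H<h_1]\le\delta^{0.05}\to0$. Moreover $\delta^{3/4}=o(h_1)$ and
$h_1\ge[1.2-o(1)]T\ell$. Equation~(\ref{lin}) gives
$W-\frac12\ge[2.4-o(1)]\varphi(0)T\ell$, which exceeds the value in
Eq.~(\ref{target}) by an amount of order $T\ell$.

If $y\le\ell/10$, take $h_1=0.9\,T\ell$. Then
$Mh_1-2\beta\sigma^2\ge[0.1-o(1)]T\ell\gg\sigma+T$, so the bracket in
Eq.~(\ref{tilt}) is $1-o(1)$ for $h\ge h_1$. On the event
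$\mathcal G=\{H\ge h_1\}$ we therefore have
\[
 2\beta H\ge2\beta^2\sigma^2-\log\mathsf e(H)-o(1).
\]
The complement of $\mathcal G$ has probability at most
$\delta/\mathsf e(h_1)\le2yT^{0.2}$. Put $A=\delta/\varphi(0)$, and use
$-\log\mathsf e\ge1-\log(AZ_-)-\mathsf e/(AZ_-)$ on $Z<0$. This gives
\[
 2\beta\,\E[Z_-H;\mathcal G]\ge
 \E\big[Z_-\{2\beta^2\sigma^2+1-\log(AZ_-)\};\mathcal G\big]
 -\varphi(0)-o(1).
\]
By the Cauchy--Schwarz inequality, removing $\mathcal G$ from the right-hand
side costs $O\big((\ell+|\log y|)\sqrt y\,T^{0.1}\big)=o(1)$. Also
$\beta\delta^{3/4}=o(1)$ and $2\beta^2\sigma^2=8y-o(1)$. Hence, uniformly in
this range,
\begin{equation}\label{Wlow}
 W\ge\tfrac12+\varphi(0)\,T\,[2\ell+\psi(y)-o(1)] .
\end{equation}
Together with $1/\alpha_c\ge\min W$, the three ranges give the lower bound in
Eq.~(\ref{target}).

\emph{Upper bound on $1/\alpha_c$.} Take $y=1/8$, that is, $M=1-T^2/4$. The
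function $U_M$ has a jump and cannot be used in Lemma~\ref{trial}, so we use a
Lipschitz substitute. Fix $0<\eta<1$, let $\tau(t)$ be $-t$ clipped to
$[\eta,1/\eta]$, and put
\[
 k(t)=\frac1M\Big[\beta\sigma^2
 -\frac T2\log\frac{\delta\,\tau(t)}{\E\tau(Z)}\Big],
 \qquad U(t)=(k(t)-t)_+ .
\]
By Eq.~(\ref{tilt}), $\mathsf e(t+U(t))\le\delta\tau(t)/\E\tau(Z)$, so
$\E f_M(Z+U)\ge M$. For small $T$ we have $k=T\ell+O(T)$ and $0\le k'\le1$.
It follows that
\begin{align*}
 \E U'^2&\le\P[Z<\max k]=\tfrac12+\varphi(0)T\ell+O(T),\\
 \E U^2&=\tfrac12+2\,\E[Z_-k(Z)]+O(T^2\ell^2)
 =\tfrac12+\varphi(0)\,T\,[2\ell+\psi(1/8)+\epsilon_\eta+o(1)],
\end{align*}
where $\epsilon_\eta\to0$ as $\eta\to0$. Thus $\E U'^2\le\E U^2$ for small
$T$. Lemma~\ref{trial} with $\nu=\delta_M$ gives $1/\alpha_c\le\E U^2$ for
every $m\le M$. Letting $\eta\to0$ proves Eq.~(\ref{target}).

Both bounds apply to $1/\ars$ as well. Equation~(\ref{Wlow}) then forces
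$y\to1/8$ at every optimal $M$. For small $T$ all optimal values therefore
exceed $3/4$, and this is trivially so if $m>1-T^2/4$. The strict inequality
follows from Theorem~\ref{rs}(a) and (b).
\end{proof}

The uniformity in $m$ describes the best performance at a given load. Fix
$\epsilon>0$ and let $T$ be small. If $\alpha$ lies $\epsilon T$ below the
value in Eq.~(\ref{exp}), all the patterns can be recalled with overlap
greater than $1-T^2/4$. If it lies $\epsilon T$ above, they cannot all be
recalled for any fixed $m>0$.

\section{Discussion}

We have determined the optimal storage capacity of the extremely-diluted
network at every positive temperature and every tolerance. The
replica-symmetric calculation gives an upper bound, which is exact precisely
when the de Almeida--Thouless condition holds at an optimal overlap. It is
never exact for $m\ge3/4$, nor for any $m$ at low temperatures. Its error at
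low temperatures is nevertheless $o(T)$, and the capacity approaches two with
a correction of order $T\log(1/T)$.

The distribution $\nu$ in Eq.~(\ref{cap}) has no counterpart in the
replica-symmetric theory, where the cost is linear in $\nu$ and a single
overlap is always best. Beyond that theory it may pay to treat the patterns
unequally. Suppose that the best point mass is at an overlap $M_1$ satisfying
Eq.~(\ref{at}) strictly, while some unstable $M_2\ge m$ has $W(M_2)<W(M_1)$.
Smooth $U_{M_2}$ slightly and give $M_2$ a small weight. The $\nu$-average of
$\E U'^2$ then stays below that of $\E U^2$, and Lemma~\ref{trial} gives
$\alpha_c>1/W(M_1)$. The curves of Ref.~\cite{SKC} suggest that this happens
for small $m$ near $T\approx0.41$, where two branches cross. We have not
proved that the hypothesis is met there.

Some questions remain. We have not evaluated Eq.~(\ref{cap}) numerically in
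the region of broken symmetry. Our capacity, like that of Ref.~\cite{SKC}, is
defined through the map~(\ref{map}). The optimal networks constructed above
are local and depend on the patterns only through the products
$\xi_i^\mu\xi_j^\mu$, which is the setting in which that map is derived.
Whether couplings that exploit correlations neglected by the map can do better
is a separate problem, as is the capacity of fully-connected networks at
finite temperatures.

\end{document}
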